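\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ass}[prop]{Assumption}
\def\Remarks{\noindent\textbf{Remarks.}\ }

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fD}{\mathfrak D}
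\newcommand{\nc}{\mathrm{nc}}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Sharp error bounds for grazing oscillations]{Sharp error bounds for nonlinear oscillations that graze a convex obstacle to any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two-phase geometric optics approximates solutions of semilinear second-order hyperbolic Dirichlet problems with an energy norm error $O(\eps^{1/4})$ near a ray that grazes the boundary to finite order. At infinite order the error is $O(\eps^{1/4-\eta})$ for every $\eta>0$. The exponent $1/4$ is optimal, and the bound with $\eta=0$ can fail at infinite order. The only geometric hypothesis is a differential inequality, which holds for every convex obstacle and every incoming phase and is equivalent to the absence of caustics in the reflected wave. Nothing is assumed about the grazing set.
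\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

This paper determines the accuracy, in the energy norm, of geometric optics for wavetrains of wavelength $\eps$ that graze an obstacle. The model problem is a semilinear wave equation with Dirichlet condition outside a smooth convex set. We allow time-dependent coefficients and boundaries, arbitrary incoming phases, and tangency of any finite or infinite order.

For rays with second-order contact, the linear problem is described by the parametrices of Melrose \cite{Me} and Taylor \cite{Ta}, and semilinear problems were treated by Cheverry \cite{Ch} and Dumas \cite{Du}. The closest work is that of Wang and Williams \cite[Theorem 2]{WW1}, who showed that the error tends to zero for any order of grazing, under two assumptions. One requires the grazing set to be a $C^1$ submanifold of codimension two. The other requires the reflected flow map to be injective, and nonsingular off the grazing set. In \cite{WW2} they verified the second assumption for the wave operator, strictly convex obstacles and phases $-t+\psi(x)$ with $\psi$ convex. They also showed that the first can fail, even for plane waves. Their work on pulses \cite{WW3} retains both assumptions.

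Here we remove the first assumption, replace the second by an inequality that is automatic for convex obstacles, and find the optimal exponent in the error. We know of no earlier rate for the nonlinear problem.

We work near $0\in\RR^{n+1}$, $n\ge2$, with points $m=(t,x)$. Let $P$ be a second-order operator with real $C^\infty$ coefficients, whose principal symbol $p=\sum p^{ab}\xi_a\xi_b$ has signature $(n,1)$ and satisfies $p(dt)<0$. Let $M=\{\beta\ge0\}$, where $\beta\in C^\infty$, $\beta(0)=0$ and $p(d\beta)>0$. The \emph{incoming phase} $\phi_i$ is a $C^\infty$ solution of $p(d\phi_i)=0$ with $d\phi_i\ne0$. The rays of a phase $\phi$ are the integral curves of
\[
T_\phi:=2\sum p^{ab}(\partial_a\phi)\partial_b ,
\]
and we choose the sign of $\phi_i$ so that $T_{\phi_i}t>0$. We suppose that the ray through $0$ grazes the boundary, that is, $T_{\phi_i}\beta(0)=0$. It does so to \emph{finite order} if $T_{\phi_i}^l\beta(0)\ne0$ for some $l$. The illuminated part of the boundary is $I_-:=\partial M\cap\{T_{\phi_i}\beta<0\}$.

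\begin{ass}[Convexity along incoming rays]\label{C}
There is a constant $C_0\ge0$ such that $T_{\phi_i}^2\beta\ge -C_0|T_{\phi_i}\beta|$ on $I_-$ near $0$.
\end{ass}

For $m\in I_-$ let $Z_r(\sigma,m)$ be the point reached at time $t(m)+\sigma$ by the ray reflected at $m$. This is the \emph{reflected flow map}.

\begin{theo}\label{flow}
The following are equivalent.
\begin{enumerate}
\item[(a)] Assumption \ref{C} holds.
\item[(b)] For some $\sigma_0>0$ and some neighborhood $O$ of $0$, the Jacobian of $Z_r$ does not vanish on $[0,\sigma_0)\times(I_-\cap O)$.
\item[(c)] For some such $\sigma_0$ and $O$, the map $Z_r$ is a diffeomorphism of $[0,\sigma_0)\times(I_-\cap O)$ onto a relatively open subset of $M$.
\end{enumerate}
\end{theo}

\Remarks
1. The reflected flow map assumption of \cite{WW1} includes (b). So every geometry allowed there satisfies Assumption \ref{C}.

\noindent
2. Suppose that $H_p^2\beta\ge0$ on the glancing set $\{\beta=p=H_p\beta=0\}$, as is the case for $\Box=\Delta-\partial_t^2$ outside any smooth convex obstacle. Then Assumption \ref{C} holds for \emph{every} $\phi_i$. Indeed, $p$ and $H_p\beta$ have independent fiber differentials at $(0,d\phi_i(0))$. For $m\in\partial M$ the point $(m,d\phi_i(m))$ is therefore within $O(|T_{\phi_i}\beta|)$ of the glancing set, and $H_p^2\beta=T_{\phi_i}^2\beta$ at that point.

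\noindent
3. Some hypothesis is needed even at diffractive points. Take $n=3$, $P=\Box$, $\phi_i=x_2-t$ and $\beta=x_1-\int_0^{x_2}\alpha\,dx_2$, where $\alpha=-x_2\big((x_2-x_3)^2+x_3^2/4\big)$. The grazing set is $\partial M\cap\{x_2=0\}$, and all its points are diffractive. On $x_2=2x_3/3<0$, however, $\alpha$ is a positive multiple of $|x_3|^3$ while $\partial_{x_2}\alpha=x_3^2/12$. So (a) fails, and caustics of the reflected wave accumulate at $0$.

\medskip
Fix $r>0$ small and then $T>0$ small compared with $r$, depending only on $P,\beta,\phi_i$. Set
\[
\Omega=\{|t|<T,\ |x|<3r,\ \beta>0\},\qquad \cU=\{t=-T,\ |x|<r,\ \beta>0\}.
\]
We study finite energy solutions of
\begin{equation}\label{pde}
Pu^\eps=f(m,u^\eps,du^\eps)\ \text{ in }\Omega,\qquad u^\eps=0\ \text{ on }\partial M,
\end{equation}
with Cauchy data supported in $\overline{\cU}$. In accordance with finite speed of propagation, they are taken to vanish for $|x|>2r$. The function $f$ is continuous and satisfies
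\begin{equation}\label{lip}
f(m,0)=0,\qquad |f(m,v)-f(m,v')|\le K|v-v'|\quad(v,v'\in\RR^{n+2}).
\end{equation}

Let $J_i\subset\Omega$ be the union of the incoming rays, followed from $t=-T$ until they first meet $\partial M$. Let $J_r\subset\Omega$ be the union of the reflected rays. By Theorem \ref{flow}, the method of characteristics gives a smooth phase $\phi_r$ on $J_r$ with $\phi_r=\phi_i$ on $I_-$. Given a function $u(m)$ and profiles $W_k(m,\theta_k)$, $k=i,r$, which have mean zero in $\theta_k\in\TT$ and vanish off $J_k$, put
\[
\cV=(u,\ du+W_i\,d\phi_i+W_r\,d\phi_r),\qquad f(m,\cV)=\underline F+F_i+F_r+F_{\nc}.
\]
Here $\underline F$ is the mean of $f(m,\cV)$ in $(\theta_i,\theta_r)$, while $\underline F+F_i$ is its mean in $\theta_r$ and $\underline F+F_r$ is its mean in $\theta_i$. Let $P_1$ be $P$ without its term of order zero, and let $L_k=T_{\phi_k}+P_1\phi_k$. The \emph{profile equations} are those of \cite{WW1}:
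\begin{equation}\label{prof}
\begin{aligned}
Pu&=\underline F\ \text{ in }\Omega, & u|_{\partial M}&=0,\quad (u,\partial_tu)|_{t=-T}=(u_0,u_1),\\
L_iW_i&=F_i\ \text{ in }J_i, & W_i|_{t=-T}&=W_1,\\
L_rW_r&=F_r\ \text{ in }J_r,\qquad & W_r|_{I_-}&=-W_i|_{I_-}.
\end{aligned}
\end{equation}
For a function $\Phi(m,\theta_i,\theta_r)$ write $[\Phi]_\eps=\Phi(m,\phi_i/\eps,\phi_r/\eps)$. The error of geometric optics, and its initial value, are
\[
\cE_\eps=\big\|(u^\eps,du^\eps)-[\cV]_\eps\big\|_{L^2(\Omega)},\qquad
\cE^0_\eps=\big\|(u^\eps,du^\eps)-[\cV]_\eps\big\|_{L^2(\cU)}.
\]
We can now state the main result.

\begin{theo}\label{main}
Suppose that Assumption \ref{C} and \eqref{lip} hold, and that
\begin{equation}\label{lipm}
|f(m,v)-f(m',v)|\le K'|m-m'|(1+|v|).
\end{equation}
Let $(u_0,u_1)\in H^2\times H^1$ have compact support in $\cU$, and let $W_1\in C^2_c(\cU;C(\TT))$ have mean zero. Then for every $\eta>0$ and all small $\eps$,
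\begin{equation}\label{rate}
\cE_\eps\le C\,\cE^0_\eps+C_\eta\,\eps^{\frac14-\eta}.
\end{equation}
If the ray through $0$ grazes to finite order, then \eqref{rate} holds with $\eta=0$. The constant $C$ does not depend on $K'$, $u_0$, $u_1$ or $W_1$.
\end{theo}

For instance, if $\partial_\theta U_1=W_1$ with $U_1$ of mean zero, the Cauchy data $u_0+\eps[U_1]_\eps$ and $u_1+[W_1]_\eps\partial_t\phi_i$ give $\cE^0_\eps=O(\eps)$.

For profiles that are only square integrable we follow \cite{Ch,WW1} and write
\begin{equation}\label{sim}
u^\eps\sim_{H^1}u+\eps U_i(m,\phi_i/\eps)+\eps U_r(m,\phi_r/\eps),\qquad \partial_{\theta_k}U_k=W_k,
\end{equation}
when the following holds. For each $\delta>0$ there are mean zero trigonometric polynomials $W_k'$, with coefficients in $C_c^\infty(J_k)$, such that $\|W_k-W_k'\|_{L^2}\le\delta$ and the error formed with $(u,W_i',W_r')$ satisfies $\limsup_{\eps\to0}\cE_\eps\le\delta$. The same relation at $t=-T$ is defined using $W_1$, $\cU$ and $\cE_\eps^0$.

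\begin{cor}\label{rough}
Suppose only that Assumption \ref{C} and \eqref{lip} hold, that $(u_0,u_1)\in H^1_0(\cU)\times L^2(\cU)$, and that $W_1\in L^2(\cU\times\TT)$ has mean zero. If \eqref{sim} holds at $t=-T$, then it holds in $\Omega$.
\end{cor}

This is the conclusion of \cite[Theorem 2]{WW1}, stated for Cauchy data rather than data on a thin slab. It now applies to all convex obstacles and all incoming phases, including the examples with cusped grazing sets in \cite{WW2}. Our last result shows that both parts of Theorem \ref{main} are sharp, already for linear equations.

\begin{theo}\label{sharp}
Let $P=\Box$, $f=0$, $\phi_i=x_2-t$ and $M=\{x_1\ge G(x_2)\}$, where $G$ is smooth and concave, $G(0)=0$, and $G<0$ elsewhere. Let $u_0=u_1=0$ and $W_1=a(x)\cos\theta$, where $a\in C_c^\infty(\cU)$ equals $1$ near $x=(0,-T,0,\dots,0)$. Then there is $c>0$ such that $\cE_\eps\ge c\,\eps^{1/4}$ for small $\eps$ and every solution $u^\eps$. For a suitable $G$ that vanishes to infinite order at $0$,
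\[
\cE_\eps\ge c\,\eps^{1/4}|\log\eps|^{1/4}.
\]
\end{theo}

\noindent
{\bf Organization of the paper.}
Theorem \ref{flow} is proved in \S\ref{geom}, and the profile equations are solved in \S\ref{profiles}. In \S\ref{scale} we find the scale on which the reflected wave varies, and in \S\ref{mean} we estimate the regularity of $u$. \S\S\ref{TR}--\ref{error} complete the proofs of Theorem \ref{main} and Corollary \ref{rough}. Theorem \ref{sharp} is proved in \S\ref{lower}, which uses only \S\S\ref{geom}--\ref{profiles}.

We end with a comparison of methods. Cutoffs that are constant along rays come from \cite{Ch,Du,WW1}, and the corrector of order $\eps^2$ for $F_{\nc}$ comes from \cite{WW1}. There the cutoff is fixed before $\eps\to0$. Here it has width $h=\eps^{1/2}$, that of the classical Fresnel layer, and two new difficulties arise.

First, the curvature may vanish or oscillate inside $I_-$, so the reflected amplitude can vary rapidly away from the shadow boundary. Lemma \ref{measure} shows that the rays on which this happens carry little energy.

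Second, where the two waves cross at a small angle $\alpha$, the corrector has a divisor of size $\alpha^2$. To control it down to $\alpha=h$ we need $du$ to have more than $3/4$ of a derivative in $L^2$. The source $\underline F$ jumps at the shadow boundary, so the energy estimate gives at most $1/2$. We gain the rest by differentiating $\underline F$ along singular vector fields that span timelike hyperplanes, in the spirit of the striated regularity of Rauch and Reed \cite{RR}.

\section{Ray coordinates and the reflected flow map}\label{geom}

We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ when also $b\lesssim a$. The side $|x|=3r$ of $\Omega$ plays no role, since all solutions and profiles vanish near it.

\subsection{Ray coordinates}
Choose coordinates $(t,y)$, $y=(y_1,y')$, such that $y$ is constant on incoming rays and is a rotation of $x$ at $t=0$. Then $T_{\phi_i}=c_i\partial_t$ with $c_i>0$. For a suitable rotation we may take
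\[
\beta=y_1-g(t,y'),\qquad g(0)=0,\quad dg(0)=0.
\]
Until \S\ref{lower}, the derivative $\partial_t$, the spacetime gradient $\nabla$ and the volume refer to these coordinates. Parametrize $\partial M$ by $\iota(z)=(\tau,g(z),z')$, where $z=(\tau,z')$, and set
\[
\alpha(z):=\partial_\tau g(z).
\]
Then $I_-=\iota(\{\alpha>0\})$. Multiplying $\beta$ or $T_{\phi_i}$ by a positive function only changes $C_0$, so Assumption \ref{C} reads
\begin{equation}\label{C2}
\partial_\tau\alpha\le C_0\alpha\quad\text{where }\alpha>0.
\end{equation}

The reflected covector at $\iota(z)$ is $d\phi_i+a\,c_i\,d\beta/p(d\beta)$ with $a=\alpha(z)$. Regard $a$ as a free parameter, and parametrize the bicharacteristic through this covector by $t$. Its $y$-component equals $(g(z),z')$ if $t=\tau$ or $a=0$. By Taylor's formula the reflected ray is therefore $y=Y(t,z)$, where
\begin{equation}\label{Y}
Y=(Y_1,Y')=(g(z),z')+\sigma\,\alpha(z)E(t,z),\qquad \sigma:=t-\tau,
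\end{equation}
and $E$ is smooth near $0$. Over the origin $H_py_1=2ac_i$ and $H_pt=c_i+O(a)$, so $E_1(0)=2$. Since
\begin{equation}\label{Ytau}
-\partial_\tau Y=\alpha(E-e_1-\sigma\partial_\tau E)-\sigma(\partial_\tau\alpha)E,
\end{equation}
there are smooth functions $A_0,B$ with
\begin{equation}\label{j0}
j:=-\det\partial_zY=\alpha A_0-\sigma(\partial_\tau\alpha)B,\qquad A_0(0)=1,\quad B(0)=2.
\end{equation}
Up to sign, $j$ is the Jacobian of $Z_r$.

\begin{proof}[Proof of Theorem \ref{flow}]
\textbf{1. }Clearly (c) implies (b). If (b) holds and $\alpha>0$, then $j$ is positive at $\sigma=0$, hence also at a fixed small $\sigma_1>0$. So $\partial_\tau\alpha\le\alpha A_0/(\sigma_1B)$, which is \eqref{C2}.

\textbf{2. }Assume \eqref{C2} from now on, and define the smooth function
\[
\gamma:=(C_0+1)\alpha-\partial_\tau\alpha.
\]
Where $\alpha>0$ and $\sigma\ge0$ we have, with $A$ smooth and $A(0)=1$,
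\begin{equation}\label{j}
\gamma\ge\alpha,\qquad |\partial_\tau\alpha|\lesssim\gamma,\qquad
j=\alpha A+\sigma\gamma B\approx\alpha+\sigma\gamma,\qquad |\partial_\tau Y|\lesssim j.
\end{equation}
In particular $j>0$. By \eqref{C2}, for each $z'$ the set $\{\tau\in[-T,T]:\alpha>0\}$ is an initial interval, possibly empty. Put
\[
\bar g(t,y')=\max_{-T\le t'\le t}g(t',y'),\qquad \varrho=y_1-\bar g(t,y')\le\beta.
\]
If $\alpha(z)>0$, then $0\le\bar g(t,z')-g(z)\le\sigma e^{C_0\sigma}\alpha(z)$. The Lipschitz constant of $\bar g$ in $y'$ is small and $E_1$ is close to $2$. So \eqref{Y} gives
\begin{equation}\label{height}
\tfrac12\sigma\alpha\le\varrho(t,Y(t,z))\le3\sigma\alpha .
\end{equation}
Thus reflected rays do not return to $\partial M$.

\textbf{3. Injectivity. }Fix $(t,y')$. The map $z'\mapsto Y'(t,\tau,z')$ is $O(T)$-close to the identity in $C^1$. So the equation $Y'=y'$ defines a smooth curve $z'=\zeta(\tau)$, $-T\le\tau\le t$. At its points where $\alpha>0$ we have $|\dot\zeta|\lesssim\alpha+\sigma\gamma$, and for small $T$
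\begin{equation}\label{curve}
\frac{d\alpha}{d\tau}\le C\alpha-\frac\gamma2,\qquad
\frac{dY_1}{d\tau}=-\frac{j}{\det\partial_{z'}Y'}<0.
\end{equation}
By the first inequality, $\{\alpha>0\}$ is an initial interval of the curve. By the second, $Y_1$ is injective on that interval. This proves (c).
\end{proof}

\subsection{The incoming and reflected regions}
We have $J_i=\Omega\cap\{\varrho>0\}$, and $J_r\subset J_i$ by \eqref{height}. We use $(t,z)$ as coordinates on $J_r$, so that $\tau,\sigma,\alpha,\gamma,j$ become functions on $J_r$. Let $X_r$ be the $t$-derivative at fixed $z$. Then $T_{\phi_r}=c_rX_r$ and
\begin{equation}\label{Xr}
X_r=\partial_t+\alpha\hat E\cdot\partial_y,\qquad \hat E=E+\sigma X_rE\ne0.
\end{equation}
The functions $c_r>0$, $\hat E$ and $d\phi_r$ are smooth in $(t,z)$ near $0$. We label each broken ray by its starting point, which lies in $D=\{|y|<4r,\ y_1>g(-T,y')\}$. The rays reflected before time $T$ are those with label in $D_r=D\cap\{y_1<\bar g(T,y')\}$. On $D_r$ the label is $y(z)=(g(z),z')$, and $dy=\alpha\,dz$.

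\begin{lem}\label{regions}
Let $S_a=J_r\cap\{\alpha\le a\}$.
\begin{enumerate}
\item[(i)] On $J_i\setminus J_r$ we have $y_1-g(-T,y')\lesssim\varrho$.
\item[(ii)] Each line parallel to the $y_1$-axis meets $S_a$ in a set of length $O(a)$. Hence $|S_a|\lesssim a$, and
\begin{equation}\label{strip}
\|\varphi\|_{L^2(S_a)}^2\lesssim a\,\|\varphi\|_{L^2}\|\partial_{y_1}\varphi\|_{L^2}
\end{equation}
if $\varphi\in H^1(\RR^{n+1})$, or if $\varphi\in H^1(\Omega)$ vanishes near $|x|=3r$.
\item[(iii)] On $J_r$ we have $|\nabla\tau|\lesssim1/j$, $|\nabla z'|\lesssim1$ and $\partial_t\tau\approx\alpha/j$. For some $C_1$, the function $e^{-C_1t}\alpha$ is nonincreasing along both families of rays. An incoming ray that enters $J_r$ stays there as long as it stays in $J_i$.
\item[(iv)] We have $q:=2p(d\phi_i,d\phi_r)=\alpha^2q_0(t,z)$, with $q_0$ smooth and nonzero near $0$. Also $|\dv T_{\phi_r}|\lesssim\gamma/\alpha$.
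\end{enumerate}
\end{lem}

\begin{proof}
(i) Follow the curve $\zeta$ from $\tau=-T$ until $\sigma\alpha$ vanishes. By \eqref{height} and \eqref{curve}, the fiber of $J_r$ over $(t,y')$ is $\{0<\varrho<\varrho_0\}$, where $\varrho_0\approx(t+T)\alpha_+(-T,\zeta(-T))$. By \eqref{Y}, $\alpha(-T,y')=(1+O(T))\,\alpha(-T,\zeta(-T))$. So \eqref{C2} gives $\bar g(t,y')-g(-T,y')\lesssim\varrho_0$, and (i) follows.

(ii) After the first point of the curve at which $\alpha\le a$, \eqref{curve} gives $\alpha\lesssim a$, and then $\int j\,d\tau\lesssim\int\gamma\,d\tau\lesssim a$ over the part where $\alpha>0$. This bounds the length. For \eqref{strip} use $\sup|\varphi|^2\le2\int|\varphi\,\partial_{y_1}\varphi|\,dy_1$ on each line.

(iii) The first three bounds follow from Cramer's rule, \eqref{j} and \eqref{Xr}; in particular $j\,\partial_t\tau=\alpha\det(\hat E,\partial_{z'}Y)$. Since $X_rz'=0$, we also have $|\partial_tz'|\lesssim\alpha$. Hence $\partial_t\alpha\le C_1\alpha$, while $X_r\alpha=0$. An incoming ray cannot leave $J_r$ through $\tau=-T$, because $\tau$ increases. It cannot leave through $\sigma\alpha=0$ while $\varrho>0$, by \eqref{height}.

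(iv) Let $\langle\cdot,\cdot\rangle$ be the Lorentz metric dual to $p$. Since $\partial_t$ and $X_r$ are null, $-2\langle\partial_t,X_r\rangle=\alpha^2\langle\hat E\cdot\partial_y,\hat E\cdot\partial_y\rangle$. The metric is positive on the level sets of $t$, and $q=\frac12c_ic_r\langle\partial_t,X_r\rangle$. Finally, $\dv T_{\phi_r}=j^{-1}X_r(jc_r)$ and $|X_rj|\lesssim\gamma$.
\end{proof}

\section{Solution of the profile equations}\label{profiles}

Moving lower order terms from $P$ to $f$ changes neither \eqref{pde} nor \eqref{prof}. So we assume $P=\sum\partial_ap^{ab}\partial_b$ in ray coordinates. Then $L_k=T_{\phi_k}+\frac12\dv T_{\phi_k}$.

For a function $\Phi(m,\theta)$, we let $|\Phi|$ denote the supremum in $\theta$ (the essential supremum for weak derivatives). Set
\[
\|\Phi\|_\mu=\big\|e^{-\mu(t+T)}|\Phi|\big\|_{L^2(\Omega)},\qquad
\|\Phi\|_{l,\mu}=\sum_{l'\le l}\|\nabla^{l'}\Phi\|_\mu,\qquad \|\Phi\|=\|\Phi\|_0 .
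\]
Thus $\|[\Phi]_\eps\|\le\|\Phi\|$. The parameter $\mu$ is large.Fix a smooth timelike vector field $X$, tangent to $\partial M$, with $Xt=1$. We use the classical theory of the Dirichlet problem; see \cite[\S24.1]{Ho} and \cite[Chapter 7]{CP}. Let $\varphi$ vanish on $\partial M$ and near $|x|=3r$, and let $\varphi[t]$ be its Cauchy data at time $t$. Uniformly in $\mu$,
\begin{align}
&\mu\|\varphi\|_{1,\mu}^2\lesssim\Big|\int_\Omega e^{-2\mu(t+T)}P\varphi\,X\varphi\Big|+\|\varphi[-T]\|_{H^1\times L^2}^2,\label{E0}\\
&\sup_t\|\varphi[t]\|_{H^1\times L^2}+\|\nabla\varphi\|_{L^2(\partial M)}\lesssim\|P\varphi\|+\|\varphi[-T]\|_{H^1\times L^2},\label{E1}\\
&\|\varphi\|_{2,\mu}\lesssim\mu^{-1}\|P\varphi\|_{1,\mu}+\|\varphi[-T]\|_{H^2\times H^1}+\|P\varphi|_{t=-T}\|_{L^2}.\label{E2}
\end{align}
In \eqref{E2} the Cauchy data vanish near $\partial M$. The problem is solvable in the corresponding spaces. Solutions are smooth if the Cauchy data are zero and the source is smooth and vanishes near the initial time.

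The volume element on $J_r$ is $j\,dt\,dz$, so the transport equations integrate to
\begin{align}
(c_i^{1/2}W_i)(t,y)&=c_i(-T,y)^{1/2}W_1(y)+\int_{-T}^t(c_i^{-1/2}F_i)(t',y)\,dt',\label{Wi}\\
\big((jc_r)^{1/2}W_r\big)(t,z)&=-(jc_r)^{1/2}(\tau,z)\,W_i(\iota(z))+\int_\tau^t\big((j/c_r)^{1/2}F_r\big)(t',z)\,dt'.\label{Wr}
\end{align}
Write $j'=j(t',z)$, and note that $\alpha\lesssim j'\lesssim j$ for $\tau\le t'\le t$. Put $\cA_i=1$ on $J_i$ and $\cA_r=(\alpha/j)^{1/2}$ on $J_r$. For $\Phi\ge0$ on $\Omega$ define
\begin{align*}
\cK_i\Phi(t,y)&=\int_{-T}^t\Phi(t',y)\,dt'&&\text{on }J_i,\\
\cK_r\Phi(t,z)&=\cA_r\,\cK_i\Phi(\iota(z))+\int_\tau^t(j'/j)^{1/2}\Phi(t',Y(t',z))\,dt'&&\text{on }J_r.
\end{align*}
Functions defined on $J_i$ or $J_r$ are extended by zero unless we say otherwise. Let $\cK=\cK_i+\cK_r$. By Minkowski's inequality, the injectivity of $Z_r$ and $dy=\alpha\,dz$, we have $\|\cK\Phi(t)\|_{L^2}\lesssim\int_{-T}^t\|\Phi(t')\|_{L^2}dt'$. Hence
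\begin{equation}\label{K}
\|\cK\Phi\|_\mu\lesssim\mu^{-1}\|\Phi\|_\mu .
\end{equation}
If $b$ is a function of the label, let $b_k$ be the resulting function on $J_k$. Then $\|b_k\cA_k\|\lesssim\|b\|_{L^2(D)}$.

\begin{prop}\label{exist}
Let $\mathbb B$ be $C(\TT)$ or $L^2(\TT)$. Under \eqref{lip}, data in $H^1_0(\cU)\times L^2(\cU)\times L^2(\cU;\mathbb B)$ determine a unique solution of \eqref{prof} with $u$ of finite energy and $W_k\in L^2(\Omega;\mathbb B)$. The solution depends on the data in a Lipschitz way. If $\mathbb B=C(\TT)$, then
\begin{equation}\label{point}
|W_k|+|F_k|\lesssim|W_1|_k\,\cA_k .
\end{equation}
The statements about $W_k$ also hold for the transport equations alone, with $(u,du)$ replaced by a given $v\in L^2(\Omega)$. In that case the map $v\mapsto(W_i,W_r)$ is Lipschitz for $\|\cdot\|_\mu$, uniformly in $\mu$.
\end{prop}

\begin{proof}
The terms $\underline F,F_i,F_r$ are Lipschitz functions of $\cV$. By \eqref{E0} and \eqref{K}, the Picard map is a contraction for large $\mu$, which gives all the assertions except \eqref{point}. Since $F_k$ vanishes when $W_k$ does, $|F_k|\lesssim|W_k|$. Now \eqref{point} follows from \eqref{Wi}, \eqref{Wr} and Gronwall's inequality for $|W_k|/\cA_k$ along each broken ray. The same bound holds for the Picard iterates.
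\end{proof}

\section{A length scale on the illuminated region}\label{scale}

In the finite order case set $s=1/2$. Otherwise fix $s\in[0.499,1/2)$. We shall prove \eqref{rate} with $\eps^{s/2}$ in place of $\eps^{1/4-\eta}$. Let $N\ge3$ be a large integer, depending on $s$ or on the order of grazing. On $\{\alpha>0\}$ define $\ell(z)$ by
\[
\frac1\ell=\max\Big\{\frac\gamma\alpha,\ \max_{1\le l<N}\Big|\frac{\partial_\tau^l\gamma}{\gamma}\Big|^{1/l},\ \gamma^{-1/N}\Big\}.
\]
Then $\alpha\lesssim\ell\le1$. Each entry of the maximum has the form $|Q|^{1/l}$, where $|Q|\le\ell^{-l}$, $|\partial_\tau Q|\lesssim\ell^{-l-1}$ and $|\partial_{z'}Q|\lesssim\ell^{-l}/\alpha$. Here we used $|\partial_\tau^N\gamma|/\gamma\lesssim1/\gamma\le\ell^{-N}$. So $\ell$ is locally Lipschitz, and
\begin{equation}\label{slow}
|\partial_\tau\ell|\lesssim1,\qquad|\partial_{z'}\ell|\lesssim\ell/\alpha .
\end{equation}

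\begin{lem}\label{measure}
Uniformly in $z'$ and $h>0$,
\[
\int_{\{|\tau|<T,\ \alpha>0,\ \alpha\ell\le h\}}\alpha(\tau,z')\,d\tau\lesssim h^{2s}.
\]
\end{lem}

\begin{proof}
\textbf{1. }For a real polynomial $a$ of degree at most $d$ and $\tau_0\in\mathbb C$ we claim that
\begin{equation}\label{poly}
\int_{\{|a(\tau)||\tau-\tau_0|\le h\}}|a|\,d\tau\le C_d\,h .
\end{equation}
If $a\ne0$, the domain is a union of at most $d+1$ bounded intervals $I$. Each contains an interval of length $|I|/4$ on which $|\tau-\tau_0|\ge|I|/4$, and so $|a|\le4h/|I|$. Equivalence of norms on polynomials gives $\sup_I|a|\le C_dh/|I|$, which proves the claim. We also recall that a polynomial $Q$ satisfies
\begin{equation}\label{roots}
|Q^{(l)}(\tau)/Q(\tau)|^{1/l}\le(\deg Q)/\dist(\tau,Q^{-1}(0)),
\end{equation}
where complex zeros are included.

\textbf{2. Finite order. }Both $\alpha(\tau,0)$ and $\gamma(\tau,0)$ vanish to finite order at $\tau=0$. By the Malgrange preparation theorem \cite[Theorem 7.5.5]{Ho}, near $0$ we have $\alpha=b_1a$ and $\gamma=b_2c$. Here $b_1,b_2$ are smooth and nonzero, and $a,c$ are monic polynomials in $\tau$ with coefficients smooth in $z'$. If $N\ge\deg c$, then \eqref{roots} shows that some zero $\tau_0$ of $ac$ satisfies $|\tau-\tau_0|\lesssim\ell$. Apply \eqref{poly} to each zero.

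\textbf{3. General case. }Let $\eta'=1-2s$ and $N\ge2/\eta'$. We may suppose that $h$ is small and discard the set $\{\alpha\le h^{2s}\}$. Divide $(-T,T)$ into $O(h^{-\eta'})$ intervals of length at most $h^{\eta'}$. On each, Taylor polynomials $a,c$ of a fixed large degree approximate $\alpha,\gamma$ to within $h^3$ in $C^N$.

At the points that remain, $a\approx\alpha$, $c\approx\gamma$ and $1/\ell\ge h^{-\eta'}$, whereas $\gamma^{-1/N}\le h^{-\eta'/2}$. Therefore
\[
1/\ell\lesssim|a'/a|+\max_{1\le l<N}|c^{(l)}/c|^{1/l}.
\]
Again a zero of $ac$ lies within $O(\ell)$ of $\tau$. By \eqref{poly} each interval contributes $O(h)$.
\end{proof}

Set $\fs:=1/(j\ell)$ on $J_r$. Since $\alpha\lesssim j\lesssim\gamma\le\alpha/\ell$, we have $1/\alpha\lesssim\fs\lesssim1/(\alpha\ell)$.

\begin{lem}\label{deriv}
Regard $t'\in[\tau,t]$ as a parameter. For $l=1,2$ we have on $J_r$
\[
\frac{|\nabla^l\alpha|}{\alpha}+\frac{|\nabla^lj|}{j}+\frac{|\nabla^lj'|}{j'}\lesssim\fs^l,\qquad
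|\nabla^l[Y(t',z)]|+|\nabla^l[y(z)]|\lesssim\fs^{l-1}.
\]
Moreover, $|\nabla^lb|\lesssim\fs^l$ for each smooth function $b(t,t',z)$.
\end{lem}

\begin{proof}
Let $\mathcal I_{t'}$ be the class of functions $\alpha b_1+(t'-\tau)\gamma b_2$ with $b_1,b_2$ smooth. By the definition of $\ell$, each $b\in\mathcal I_{t'}$ satisfies $|\partial_\tau^lb|\lesssim j'\ell^{-l}$ for $l\le2$, and all its derivatives in $(t,z)$ are bounded. Lemma \ref{regions}(iii) gives $|\nabla b|\lesssim1+j'\fs\lesssim j'\fs$.

By \eqref{Ytau}, $\partial_\tau Y(t',z)\in\mathcal I_{t'}$. Cramer's rule then shows that $j\nabla\tau$ is smooth in $(t,z)$ and that $j\nabla z'\in\mathcal I_t$. Since $j\in\mathcal I_t$, it follows that $|\nabla^2\tau|\lesssim\fs/j$ and $|\nabla^2z'|\lesssim\fs$. The chain rule now gives the bound for smooth functions, as well as $|\nabla^2b|\lesssim\fs+j'\fs^2\lesssim j'\fs^2$ for $b\in\mathcal I_{t'}$. For $b=\alpha$ the same argument applies with $\alpha$ in place of $j'$.

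Finally, the entries of $j\nabla[Y(t',z)]$ and $j\nabla[y(z)]$ lie in $\mathcal I_t+\mathcal I_{t'}$. This gives the remaining bounds.
\end{proof}

\section{Regularity of the mean field}\label{mean}

The hypotheses of Theorem \ref{main} are in force from here through \S\ref{concl}. In this section we prove the following.

\begin{prop}\label{besov}
The function $v=(u,du)$ has an extension to $\RR^{n+1}$ whose Littlewood--Paley pieces satisfy $\|\Delta_\lambda v\|_{L^2}\lesssim\lambda^{-10/13}$ for $\lambda=1,2,4,\dots$.
\end{prop}

Any exponent larger than $3/4$ would serve. In \S\S\ref{allder}--\ref{tander} we let $v$ be an arbitrary function in $H^1(\Omega)$, and we let $W_i,W_r$ solve the transport equations with $(u,du)$ replaced by $v$. Constants there do not depend on $v$ or $\mu$. Put
\[
\fg=1+|v|+|\nabla v|,\qquad \eta_0=1/100 .
\]

\subsection{Derivatives in all directions}\label{allder}

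\begin{lem}\label{normal}
The profiles are locally $H^1$ on $J_i\cup I_-$. There is a function $\cR\ge\fg$, with $\cK\cR\le\cR$ and $\|\cR\|_\mu\le2\|\fg\|_\mu$, such that on $J_i$
\[
|\nabla W_i|\lesssim1+\alpha^{-1-\eta_0}1_{J_r}+\cK_i\cR,\qquad
|\nabla W_r|\lesssim\fs+\alpha^{-1-\eta_0}1_{J_r}+\cR .
\]
\end{lem}

\begin{proof}
\textbf{1. }We first show that $\cK_i\fs\lesssim\alpha^{-1-\eta_0}1_{J_r}$. By Lemma \ref{regions}(iii), $\cK_i\fs=0$ off $J_r$. Let $m=(t,y)\in J_r$ and $a=\alpha(m)$. On the earlier part of the incoming ray through $m$, within $J_r$, we have $\alpha\gtrsim a$ and $dt/j\approx d\tau/\alpha$. Also $|z'-y'|\lesssim T\alpha$ by \eqref{Y}. So $\alpha(\tau,z')\approx\alpha(\tau,y')$, and \eqref{slow} gives $\ell(\tau,z')\approx\ell(\tau,y')$. Hence
\[
\cK_i\fs(m)\lesssim\frac1a\int_{\{\alpha(\tau,y')\gtrsim a\}}\frac{\alpha\,d\tau}{\alpha\ell},
\]
with the integrand evaluated at $(\tau,y')$. On this set $\alpha\ell\gtrsim a^2$. Decompose dyadically in $\alpha\ell$ and apply Lemma \ref{measure}. The integral is $O\big(a^{4s-2}(1+|\log a|)\big)=O(a^{-\eta_0})$.

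\textbf{2. }Since $j/j'\lesssim(t-\tau)/(t'-\tau)$, for every $\mu'\ge1$
\[
\int_\tau^t(j'/j)^{1/2}\frac{e^{\mu't'}}{j'\ell}\,dt'\lesssim\frac{e^{\mu't}}{\mu'}\,\fs .
\]
Let $\Phi=e^{\mu't}(\fs+\mu'\alpha^{-1-\eta_0}1_{J_r})$. The last inequality, step \textbf{1} and the monotonicity of $e^{-C_1t}\alpha$ give $\cK\Phi\lesssim\Phi/\mu'$. Given $C$, we fix $\mu'$ large and obtain
\begin{equation}\label{neumann}
\sum_{l\ge0}(C\cK)^l\fs\lesssim\fs+\alpha^{-1-\eta_0}1_{J_r}.
\end{equation}

\textbf{3. }Let $\cN=|\nabla W_i|+|\nabla W_r|$. By \eqref{lip} and \eqref{lipm}, $|\nabla F_k|\lesssim\fg+\fs+\cN$. Differentiate \eqref{Wi} and \eqref{Wr}, using \eqref{point} and Lemma \ref{deriv}. The endpoints of the integrals contribute $O(1)$ to $\nabla W_i$ and $O(1/j)$ to $\nabla W_r$. We find
\begin{equation}\label{volt}
|\nabla W_i|\lesssim1+\cK_i(\fg+\fs+\cN),\qquad|\nabla W_r|\lesssim\fs+\cK_r(\fg+\fs+\cN).
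\end{equation}
To justify this, apply it to the Picard iterates that start from zero, with the previous iterate on the right. By induction they are locally $H^1$ and satisfy $\cN\lesssim\sum_l(C\cK)^l(\fg+\fs)$ for a fixed $C\ge1$. Take $\cR=\sum_{l\ge0}(C\cK)^l\fg$. The stated bounds for the iterates follow from \eqref{K}, \eqref{neumann}, \eqref{volt} and step \textbf{1}, and they pass to the limit.
\end{proof}

\subsection{Tangential derivatives}\label{tander}
We now construct vector fields that commute with $X_r$. They nearly annihilate $\alpha$ where $\gamma\gg\alpha^{2/3}$, and they turn toward the level sets of $\tau$ where $\gamma\ll\alpha^{2/3}$. Set
\begin{gather*}
\Gamma=(\gamma^2+\alpha^{4/3})^{1/2},\qquad\vartheta=\frac{\alpha^{4/3}}{\Gamma^2},\\
\fb=1+\frac{|\partial_z\alpha|}\alpha+\frac{|\partial_{z'}\gamma|}\gamma,\qquad
\fm=\fb\,(\cA_r+\vartheta).
\end{gather*}
Writing $z'=(z_2,\dots,z_n)$, define in the coordinates $(t,z)$
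\[
\cZ=\cZ_l=\partial_{z_l}+\kappa\,\partial_\tau,\qquad \kappa=\frac{\gamma\,\partial_{z_l}\alpha}{\Gamma^2},\qquad 2\le l\le n.
\]
In ray coordinates $\cZ=(\cZ Y)\cdot\partial_y$.

\begin{lem}\label{fields}
On $J_r$ we have $1\lesssim\fm\lesssim\fb\lesssim1/\alpha$ and
\[
|\kappa|+\frac{|\cZ\alpha|}\alpha+|\nabla(\cZ Y)|+|\nabla(\alpha\hat E)|\lesssim\fm,\qquad |\cZ j|\lesssim\fb\,j .
\]
The vector $\cZ_lY-e_l$ is uniformly small when $r$ and $T$ are small. For $0<\delta<1/2$,
\begin{equation}\label{mL2}
\int_{J_r\cap\{\alpha\ge\delta\}}\fm^2\lesssim\delta^{-1/3}|\log\delta| .
\end{equation}
\end{lem}

\begin{proof}
\textbf{1. }We need the following form of Glaeser's inequality \cite{Gl} on $\{\alpha>0\}$:
\begin{equation}\label{glaeser}
|\partial_\tau\gamma|\lesssim\gamma^{1/2}+\gamma^2/\alpha\lesssim\Gamma^2/\alpha .
\end{equation}
At a given point let $d=c\min(\gamma^{1/2},\alpha/\gamma)$ with $c$ small, and suppose that $|\partial_\tau\gamma|\ge2\gamma/d$. Since $\partial_\tau^2\gamma$ is bounded, $\gamma$ decreases monotonically to zero within distance $d$ in one of the two $\tau$-directions. On the way $\alpha$ stays positive, because $d\gamma\le c\alpha$. This contradicts $\gamma\ge\alpha$ and proves the first inequality. The second follows from $\Gamma^{3/2}\ge\alpha$.

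\textbf{2. }By \eqref{glaeser}, $|\partial_\tau\log\Gamma|\lesssim\gamma/\alpha$. We also have $|\partial_{z'}\log\Gamma|\lesssim\fb$, $|\partial_\tau\partial_{z'}\alpha|\lesssim\gamma\fb$ and $j\lesssim\gamma\lesssim\alpha\fb$. With $\omega=\vartheta\,\partial_{z_l}\alpha$, it follows that
\begin{align*}
|\kappa|&\lesssim\alpha\fb/j, & |\partial_\tau(\alpha\kappa)|&\lesssim\alpha\fb, & |\partial_{z'}(\alpha\kappa)|&\lesssim\alpha\fb/j,\\
|\omega|&\le\vartheta\alpha\fb, & |\partial_\tau\omega|&\lesssim\vartheta\gamma\fb, & |\partial_{z'}\omega|&\lesssim\vartheta\fb .
\end{align*}
Now $\cZ\alpha=\omega+(C_0+1)\alpha\kappa$. Hence, by \eqref{Y},
\[
\cZ Y=e_l+(\partial_{z_l}g)e_1+\alpha b_1+\alpha\kappa b_2+\sigma\omega E
\]
with $b_1,b_2$ smooth. Since $|\alpha\kappa|\lesssim\alpha^{1/3}$, this vector is close to $e_l$. By Lemma \ref{regions}(iii), any function $b(t,z)$ satisfies $|\nabla b|\lesssim|X_rb|+|\partial_{z'}b|+|\partial_\tau b|/j$. Thus the gradients of $\cZ Y$ and of $\alpha\hat E$ are $O(\fb\alpha/j+\fb\vartheta)=O(\fm)$. The bound on $\cZ j$ follows from \eqref{j}, $|\kappa|\gamma\le\alpha\fb$ and $|\kappa\,\partial_\tau\gamma|\lesssim\gamma\fb$.

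\textbf{3. }Since $\vartheta^2\gamma\le\alpha^{8/3}\Gamma^{-3}\le\alpha^{2/3}$,
\[
j\,\fm^2\lesssim\alpha^{2/3}\fb^2\lesssim\alpha^{-1/3}\big(1+|\partial_z\alpha|^2/\alpha+|\partial_z\gamma|^2/\gamma\big).
\]
For any smooth $b(z)$ and any cutoff $\varphi\ge0$, integration by parts gives
\[
\int_{\{b>\delta\}}\varphi\,\frac{|\partial_zb|^2}{b}\,dz=-\int\dv(\varphi\,\partial_zb)\log\max(b,\delta)\,dz=O(|\log\delta|).
\]
Taking $b=\alpha$ and $b=\gamma$ proves \eqref{mL2}.
\end{proof}

\begin{lem}\label{tangential}
For $k=i,r$ and small $\delta$,
\[
\big\|1_{J_r\cap\{\alpha\ge\delta\}}\big(|\cZ W_k|+|X_rW_k|\big)\big\|_\mu\lesssim\|\fg\|_\mu+\delta^{-2/11}.
\]
\end{lem}

\begin{proof}
The transport equations give $|\partial_tW_i|\lesssim1$ and $|X_rW_r|\lesssim\cA_r\gamma/\alpha\lesssim\fm$. By \eqref{Xr} and Lemma \ref{normal}, $|X_rW_i|\lesssim\alpha^{-\eta_0}+\cR$. These bounds suffice for $X_r$.

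Let $\cT=|\cZ W_i|+|\cZ W_r|$ on $J_r$. Since $|\cZ(d\phi_r)|\lesssim1+|\kappa|$, we have $|\cZ F_k|\lesssim\fg+\fm+\cT$. The commutator $[\partial_t,\cZ]$ has coefficients
\[
\partial_t(\cZ Y)=\cZ(\alpha\hat E)-\alpha\hat E\cdot\partial_y(\cZ Y)=O(\alpha\fm),
\]
and $\alpha\fm\lesssim1$. So Lemma \ref{normal} gives $|[\partial_t,\cZ]W_i|\lesssim\alpha^{-\eta_0}\fm+\cR$. Integrate along an incoming ray from the point where it enters $J_r$, at which $|\nabla W_i|\lesssim1+\cK_i\cR$. We obtain
\[
|\cZ W_i|\lesssim1+\cK_i(\cR+\alpha^{-\eta_0}\fm+\cT).
\]
At a point of reflection, \eqref{Y} gives
\[
|\cZ(W_i\circ\iota)|\lesssim|\cZ W_i|+|\kappa|\big(|\partial_tW_i|+\alpha|\nabla W_i|\big)\lesssim|\cZ W_i|+\alpha^{-\eta_0}\fb+\cK_i\cR .
\]
Now apply $\cZ$ to \eqref{Wr}. By \eqref{point} and Lemma \ref{fields}, the derivatives of the coefficients and of the lower endpoint contribute $O(\fb\cA_r)$ to $\cZ W_r$. Altogether
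\[
\cT\lesssim\alpha^{-\eta_0}\fm+\cK(\cR+\alpha^{-\eta_0}\fm+\cT).
\]

Restrict this inequality to $\Omega_\delta=J_r\cap\{e^{C_1(T-t)}\alpha\ge\delta\}$. By Lemma \ref{regions}(iii), the right side then involves $\fm$ and $\cT$ only on $\Omega_\delta$. By Lemma \ref{normal}, $\cT\in L^2(\Omega_\delta)$. So we can absorb $\cK\cT$ by \eqref{K}. The result follows from \eqref{mL2}, since $1/6+\eta_0<2/11$.
\end{proof}

\subsection{A wave estimate that uses only tangential derivatives}

\begin{lem}\label{wave}
Let $F\in H^1(\Omega)\cap L^\infty$ vanish near $t=-T$ and for $|x|>3r/2$. Let $\fn$ be a covector field, smooth near the support of $F$ in $\overline\Omega$, which is uniformly close to $dy_1$ and satisfies $\fn(\partial_{y_1})=1$. Put $\mathcal G=dF-(\partial_{y_1}F)\fn$. If $Pu'=F$ with zero Cauchy and Dirichlet data, then
\[
\|u'\|_{2,\mu}\le C\mu^{-1}\|\mathcal G\|_\mu+C_\mu\big(\|F\nabla\fn\|+\|F\|_{L^\infty}\big).
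\]
\end{lem}

\begin{proof}
\textbf{1. }By \eqref{E2}, $u'\in H^2$. For $\Psi\in C_c^\infty(\Omega\cap\{|x|<2r\})$, let $\varphi$ solve the Dirichlet problem $P\varphi=\Psi$ with zero Cauchy data at $t=T$. If $F$ is smooth, then $X^2u'$ vanishes on $\partial M$, and so $\int X^2u'\,\Psi=\int(X^2F+[P,X^2]u')\varphi$. The commutator has order three. Integration by parts gives
\[
\int X^2u'\,\Psi=-\int XF\,X\varphi+O\Big(\int\sum_{l\le2}|\nabla^lu'|\,(|\varphi|+|\nabla\varphi|)\Big).
\]
This extends to $F\in H^1$ by density.

\textbf{2. }Write $\equiv$ for equality up to errors bounded by a constant times
\[
\int_\Omega\big(|\mathcal G|+|F|+|F\nabla\fn|\big)|\nabla\varphi|+\int_\Omega|F\Psi|+\|F\|_{L^\infty}\|\nabla\varphi\|_{L^2(\partial M)}.
\]
Since $p(\fn)$ is bounded below, we may set $c=\fn(X)^2/p(\fn)$ and define the vector field $X'=\fn(X)X-c\,p(\fn,\cdot)$. Then $\fn(X')=0$, and
\[
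\int XF\,X\varphi\equiv\int c\,\partial_{y_1}F\;p(\fn,d\varphi)+\int\partial_{y_1}F\,X'\varphi .
\]
The first term on the right is $\equiv\int p(d(cF),d\varphi)\equiv-\int cF\Psi\equiv0$. For the second we use the identity
\[
\partial_{y_1}F\,X'\varphi-X'F\,\partial_{y_1}\varphi
=\partial_{y_1}(F\,X'\varphi)-\dv(F\,\partial_{y_1}\varphi\;X')+O(|F||\nabla X'||\nabla\varphi|).
\]
Since $X'F=\mathcal G(X')$, that term is also $\equiv0$.

\textbf{3. }Apply \eqref{E0} and \eqref{E1} to $\varphi$, with time reversed. By duality,
\[
\|X^2u'\|_\mu\le C\mu^{-1}\big(\|\mathcal G\|_\mu+\|u'\|_{2,\mu}\big)+C_\mu\big(\|F\nabla\fn\|+\|F\|_{L^\infty}\big).
\]
In coordinates in which $X$ is the time derivative, the boundary is fixed and the spatial part of $P$ is elliptic. Use the Dirichlet elliptic estimate on each time slice, and interpolate the mixed derivatives between the spatial and the temporal ones. Applied to $e^{-\mu(t+T)}u'$, this gives
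\[
\|u'\|_{2,\mu}\le C\|X^2u'\|_\mu+C_\mu(\|F\|+\|u'\|_{H^1}).
\]
Since $\|u'\|_{H^1}\lesssim\|F\|$, the lemma follows for large $\mu$.
\end{proof}

\subsection{Proof of Proposition \ref{besov}}
\textbf{1. A modified system. }Write $\underline F=f(m,v)+F_0$. Then $|F_0|\lesssim|W_i|+|W_r|\lesssim1$. Let $0\le\psi\le1$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set $\psi_\delta=\psi(\alpha/\delta)$ on $J_r$ and $\psi_\delta=1$ elsewhere. Let $u^\delta$ be the mean field obtained from \eqref{prof} when its first equation is replaced by
\begin{equation}\label{modified}
Pu=f(m,v)+\psi_\delta F_0 .
\end{equation}
The proof of Proposition \ref{exist} applies to this system and shows that $u^\delta\to u$ in $H^1$ as $\delta\to0$.

The support of $W_1$ is at positive distance from $\{y_1=g(-T,y')\}$. If $\alpha$ and $\tau+T$ are both small at a point of $J_r$, then both rays through that point have labels close to this surface. So there is $\delta_0>0$ such that $F_0=0$ where $\alpha\le3\delta_0$ and $\tau\le-T+\delta_0$. By Lemma \ref{regions}(i) and \eqref{height}, $\psi_\delta F_0$ also vanishes near each point of $\Omega\cap\partial J_i$. Therefore Lemma \ref{normal} shows that $\psi_\delta F_0\in H^1(\Omega)$ whenever $v\in H^1$ and $\delta\le\delta_0$.

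\textbf{2. The $H^2$ bound. }We claim that
\begin{equation}\label{H2}
\|u^\delta\|_{H^2}\lesssim\delta^{-2/11}\qquad(\delta\le\delta_0).
\end{equation}
Given $\tilde u\in H^2$ with the prescribed Cauchy data, take $v=(\tilde u,d\tilde u)$ and solve the transport equations. Let $\tilde u_+$ solve \eqref{modified} with the resulting right side. The map $\tilde u\mapsto\tilde u_+$ is a contraction for $\|\cdot\|_{1,\mu}$, with fixed point $u^\delta$. Split the source as
\[
\big(f(m,v)+\psi_{\delta_0}F_0\big)+F,\qquad F=(\psi_\delta-\psi_{\delta_0})F_0 .
\]
By Lemma \ref{normal}, the first part is $O(\|\fg\|_\mu)$ in the norm $\|\cdot\|_{1,\mu}$. Its trace at $t=-T$ is fixed, and we apply \eqref{E2} to it.

To $F$ we apply Lemma \ref{wave}, choosing $\fn$ to annihilate $X_r,\cZ_2,\dots,\cZ_n$. By Lemma \ref{fields}, $\fn$ is close to $dy_1$ and $|\nabla\fn|\lesssim\fm$. Moreover
\[
|\mathcal G|\lesssim|X_rF|+\sum_l|\cZ_lF|\lesssim1_{J_r\cap\{\alpha\ge\delta\}}\Big(\fg+\fm+\sum_{k,l}\big(|\cZ_lW_k|+|X_rW_k|\big)\Big).
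\]
Lemma \ref{tangential} and \eqref{mL2} now give $\|\tilde u_+\|_{2,\mu}\le C\mu^{-1}\|\tilde u\|_{2,\mu}+C_\mu\delta^{-2/11}$. Fix $\mu$ large and iterate, starting from the solution of $P\tilde u=0$. This proves \eqref{H2}.

\textbf{3. Differences. }Let $u'=u^{\delta/2}-u^\delta$ and $v'_\delta=(u',du')$. The function $Pu'$ is the sum of a term that is $O(\|v'_\delta\|_\mu)$ in $\|\cdot\|_\mu$ and a bounded term supported in $S_{2\delta}$. We absorb the first term in \eqref{E0} and apply Lemma \ref{regions}(ii) to the second:
\[
\|v'_\delta\|^2\lesssim\int_{S_{2\delta}}|v'_\delta|\lesssim\delta\,\|v'_\delta\|^{1/2}\|v'_\delta\|_{H^1}^{1/2}.
\]
With \eqref{H2} this gives $\|v'_\delta\|\lesssim\delta^{20/33}$ and $\|v'_\delta\|_{H^1}\lesssim\delta^{-6/33}$. Apply an extension operator that is bounded on $L^2$ and on $H^1$. Summing over $\delta=2^{-l}\delta_0$, we get
\[
\|\Delta_\lambda v\|_{L^2}\lesssim\lambda^{-1}+\sum_\delta\min\big(\delta^{20/33},\lambda^{-1}\delta^{-6/33}\big)\lesssim\lambda^{-10/13}.
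\]
This proves the proposition.\qed

\section{Truncation and regularization}\label{TR}

From now on $h=\eps^{1/2}$, and $v=(u,du)$ is the true mean field.

\subsection{Truncation}
Let $d(y)$ be the distance from $y$ to $\partial D\cup\{y_1=\bar g(T,y')\}$. Define
\[
w=\min(d,\alpha\ell)\ \text{ on }D_r,\qquad w=d\ \text{ on }D\setminus D_r,\qquad w=0\ \text{ off }D.
\]
On $D_r$ the time of reflection has gradient $O(1/\alpha)$. So by \eqref{slow}, $w$ is Lipschitz on $\RR^n$. Since $\bar g$ is Lipschitz, Lemma \ref{measure} gives $|D\cap\{w\le h'\}|\lesssim(h')^{2s}$ for all $h'>0$. Hence $\nu:=\min(1,h/w)$ satisfies
\begin{equation}\label{nu}
\|\nu_k\cA_k\|\lesssim\|\nu\|_{L^2(D)}\lesssim h^s .
\end{equation}
For $c>0$ the set $\{w_r\ge c\}$ is closed in $\Omega$, being the flowout of a compact subset of $I_-$. With Lemma \ref{deriv}, this shows that $w_r$ is Lipschitz along segments in $\Omega$.

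Let $\Lambda$ be large compared with these Lipschitz constants. Mollify the indicator of $\{w\ge2\Lambda h\}$ at scale $h$ to obtain $\chi(y)$. Then
\[
\supp\chi\subset\{w\ge\Lambda h\},\qquad (1-\chi)+h|\partial_y\chi|+h^2|\partial_y^2\chi|\lesssim\nu .
\]
Where $w_r\ge h$ we have $h\le w_r\le\alpha\ell$ and $h\fs\lesssim\nu_r$.

\subsection{Regularization}
Let $\Omega^h=\{m\in\Omega:\dist(m,\partial\Omega)>h\}$, and put
\[
\osc\Phi=\sup_{|m'|\le h}\big\|1_{\Omega^h}\big(\Phi(\cdot+m')-\Phi\big)\big\|_\mu .
\]
For $h\le1/\mu$ and any $\Phi'$ we have $\osc\Phi\lesssim\|\Phi-\Phi'\|_\mu+h\|\nabla\Phi'\|_\mu$. Let $\widetilde F_k$ be the convolution of $1_{\Omega^{2h}}F_k$ with a smooth approximate identity supported in $|m|\le h$. It is bounded, has mean zero in $\theta_k$, and vanishes near $\partial\Omega$. Since $\osc F_k\lesssim h+\osc\cV$ and $|\Omega\setminus\Omega^{3h}|\lesssim h$, the function
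\[
\mathcal Q:=\sum_k\big(|\widetilde F_k-F_k|+h|\nabla\widetilde F_k|+h^2|\nabla^2\widetilde F_k|\big)
\]
satisfies
\begin{equation}\label{Q}
\|\mathcal Q\|_\mu\lesssim h^{1/2}+\osc\cV .
\end{equation}

Solve \eqref{Wi}--\eqref{Wr} with $\widetilde F_k$ in place of $F_k$, and multiply the result by $\chi_k$. Call the product $\tW_k$. These functions are bounded uniformly in $h$, have mean zero, and are $C^2$ on $\overline\Omega$ with values in $C(\TT)$. Moreover
\begin{equation}\label{tW}
L_k\tW_k=\chi_k\widetilde F_k,\qquad(\tW_i+\tW_r)|_{\partial M}=0,\qquad(\tW_i,\tW_r)|_{t=-T}=(\chi W_1,0).
\end{equation}

\begin{prop}\label{approx}
For $k=i,r$,
\[
\|\tW_k-W_k\|+\|\nu_k\tW_k\|+h\|\nabla\tW_k\|+h^2\|\nabla^2\tW_k\|+\|L_k\tW_k-F_k\|\lesssim h^s .
\]
\end{prop}

\begin{proof}
Differentiate the formulas for $\tW_k$ twice. The integrands vanish near $t'=\tau$, so that endpoint contributes nothing. The endpoint $t'=t$ contributes $O(h)$ to $h|\nabla\tW_k|+h^2|\nabla^2\tW_k|$.

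By Lemma \ref{deriv}, applying $h\nabla$ or $h^2\nabla^2$ to the coefficients, the cutoff or $W_1$ produces a factor $O(\nu_k)$. Terms in which $\widetilde F_i$ or $\widetilde F_r$ is differentiated are $O(\cK\mathcal Q)$. In the other terms we use $|\widetilde F_k|\le|F_k|+\mathcal Q$ and \eqref{point}. The result is
\[
|\tW_k-W_k|+\nu_k|\tW_k|+h|\nabla\tW_k|+h^2|\nabla^2\tW_k|\lesssim h+\nu_k\cA_k+\cK\mathcal Q .
\]
The same bound holds for $h|\nabla(\tW_k\,d\phi_k)|$. By Proposition \ref{besov}, $\osc v\lesssim h^{1/2}$. So \eqref{K}, \eqref{nu} and \eqref{Q} give
\[
\osc\cV\lesssim h^s+\mu^{-1}\osc\cV .
\]
Fix $\mu$ large. Then $\osc\cV\lesssim h^s$, and so $\|\mathcal Q\|\lesssim h^s$. This proves the first four bounds. The last follows from $|\chi_k\widetilde F_k-F_k|\lesssim\mathcal Q+\nu_k\cA_k$.
\end{proof}

\section{Error analysis}\label{error}

On $\Omega^*:=\{w_r\ge h\}\subset J_r$ we use the weighted derivative
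\[
\fD\Phi:=\frac{h^2}{\alpha^2}|\partial_t\Phi|+h|\nabla\Phi| .
\]
Since $\alpha\ge h$ there, \eqref{Xr} shows that replacing $\partial_t$ by $X_r$ gives a comparable quantity.

\subsection{The corrector}

\begin{lem}\label{vhat}
There is a smooth function $\hat v$ on $\Omega^*$ such that
\[
\big\||\hat v-v|+\fD\hat v+(h+h^2/\alpha^2)(1+|\hat v|)\big\|_{L^2(\Omega^*)}\lesssim h^{1/2}.
\]
\end{lem}

\begin{proof}
For dyadic $a$ with $h\lesssim a\lesssim1$, let $\rho_a=h+h^2/a^2$ and $v_a=\sum_{\lambda\le1/\rho_a}\Delta_\lambda v$. Proposition \ref{besov} and \eqref{strip} give $\|\Delta_\lambda v\|_{L^2(S_{2a})}\lesssim\min(1,a\lambda)^{1/2}\lambda^{-10/13}$, and the same bound for $\lambda^{-1}\nabla\Delta_\lambda v$. Summing in $\lambda$, we get
\[
\big\||v_a-v|+\rho_a(1+|v_a|+|\nabla v_a|)\big\|_{L^2(S_{2a})}\lesssim\min\big(a^{1/2}\rho_a^{7/26},\ \rho_a^{10/13}\big).
\]
The right side is $O(h^{1/2}(h/a)^{1/26})$ if $a\le h^{1/2}$, and $O(h^{10/13})$ otherwise. Its sum over $a$ is $O(h^{1/2})$.

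Take a dyadic partition of unity $\sum_a\varphi(\alpha/a)=1$ with $\supp\varphi\subset[1/2,2]$, and put $\hat v=\sum_a\varphi(\alpha/a)v_a$. Since $X_r\alpha=0$, we have $\fD[\varphi(\alpha/a)]\lesssim h\fs\lesssim1$. In the terms where the partition is differentiated we may replace $v_a$ by $v_a-v$. The lemma follows.
\end{proof}

Define $F^\sharp$ in the same way as $F_{\nc}$, but with $(\hat v,\tW_i,\tW_r)$ in place of $(v,W_i,W_r)$. This expression vanishes when the reflected profile does. So $|F^\sharp|\lesssim|\tW_r|$, and $F^\sharp$ is supported in $\{w_r\ge\Lambda h\}$. By \eqref{tW} and Lemma \ref{regions}(iv), on $\Omega^*$ we have
\[
|\partial_t\tW_i|\lesssim1,\qquad|X_r\tW_r|\lesssim1+|\tW_r|/\ell,\qquad
\frac{h^2}{\alpha^2\ell}+\fD(d\phi_r)\lesssim\nu_r .
\]
The Lipschitz bounds on $f$, Proposition \ref{approx} and Lemma \ref{vhat} therefore give
\[
\|F^\sharp-F_{\nc}\|+\|\nu_rF^\sharp\|+\|\fD F^\sharp\|\lesssim h^s .
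\]

We mollify once more to obtain second derivatives. Let $\varphi_+$ be smooth, of integral one, and supported in the part of $\{|m|<1\}$ where $t>0$ and $y_1>|m|/2$. On $\Omega'=\Omega\cap\{t<T-h\}$ set
\[
F^\flat(m)=\int F^\sharp(m+hm')\varphi_+(m')\,dm' .
\]
The segments from $m$ to $m+hm'$ stay in $M$ because $dg$ is small. Consider such a segment that meets $\supp F^\sharp$. Along it, $w_r$ varies by a bounded factor because $\Lambda$ is large, and so does $\alpha$ by Lemma \ref{deriv}. Also $\partial_t$ commutes with convolution. Hence $F^\flat$ is supported in $\Omega^*$, and with norms taken on $\Omega'$,
\begin{equation}\label{flat}
\|F^\flat-F_{\nc}\|+\|\nu_rF^\flat\|+\|\fD F^\flat\|+h^2\|\nabla^2F^\flat\|\lesssim h^s .
\end{equation}

The function $F^\flat$ has mean zero in each of $\theta_i$ and $\theta_r$. Using mean zero primitives, define
\[
H=\partial_{\theta_i}^{-1}\partial_{\theta_r}^{-1}F^\flat,\qquad
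V(m,\theta_i,\theta_r)=\frac{H(m,\theta_i,\theta_r)-H(m,\theta_r,\theta_r)}{q(m)} .
\]
Then $q\,\partial_{\theta_i}\partial_{\theta_r}V=F^\flat$. The subtracted term makes $[V]_\eps$ vanish on $\partial M$. The functions $qV$ and $q\,\partial_{\theta_k}V$ are obtained from $F^\flat$ by fixed bounded operators on $C(\TT^2)$. By Lemmas \ref{regions}(iv) and \ref{deriv}, $|\nabla^lq^{-1}|\lesssim\alpha^{-2}w_r^{-l}$ for $l\le2$, and
\[
h^2\big(|T_{\phi_k}q^{-1}|+|q^{-1}\dv T_{\phi_k}|\big)\lesssim\frac{h^2}{\alpha w_r}\le\nu_r .
\]
Since $\eps=h^2$ and $h\le w_r\le\alpha$ on $\Omega^*$, we conclude from \eqref{flat} that on $\Omega'$
\begin{equation}\label{V}
\eps\|\partial_{\theta_k}V\|+\eps\|L_k\partial_{\theta_k}V\|+\eps^2\sum_{l\le2}\|\nabla^lV\|\lesssim h^s .
\end{equation}

\subsection{Conclusion of the proof of Theorem \ref{main}}\label{concl}
Let $\widetilde U_k=\partial_{\theta_k}^{-1}\tW_k$, and define on $\Omega'$
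\[
u_{\rm app}=u+\eps[\widetilde U_i+\widetilde U_r]_\eps+\eps^2[V]_\eps .
\]
This function vanishes on $\partial M$. By Proposition \ref{approx} and \eqref{V},
\begin{equation}\label{close}
\|(u_{\rm app},du_{\rm app})-[\cV]_\eps\|_{L^2(\Omega')}\lesssim h^s .
\end{equation}
The same bound holds in $L^2$ at $t=-T$, by \eqref{nu} and \eqref{tW}.

Since both phases are characteristic,
\[
P[\Phi]_\eps=\Big[\eps^{-2}q\,\partial_{\theta_i}\partial_{\theta_r}\Phi+\eps^{-1}\sum_kL_k\partial_{\theta_k}\Phi+P\Phi\Big]_\eps .
\]
No derivative $\partial_{\theta_k}^2$ occurs here, so after smoothing in $\theta$ and passing to the limit the formula applies to $\widetilde U_k$ and $V$. Together with $Pu=\underline F$, it gives
\begin{align*}
Pu_{\rm app}-f(m,[\cV]_\eps)={}&\sum_k\big[L_k\tW_k-F_k+\eps P\widetilde U_k+\eps L_k\partial_{\theta_k}V\big]_\eps\\
&+\big[F^\flat-F_{\nc}+\eps^2PV\big]_\eps .
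\end{align*}
Every term is $O(h^s)$ in $L^2(\Omega')$, by Proposition \ref{approx}, \eqref{flat} and \eqref{V}.

Apply \eqref{E0} to $u^\eps-u_{\rm app}$ on $\Omega'$. Use \eqref{lip} and \eqref{close}, and take $\mu$ large in terms of $K$ to absorb the nonlinear term. We obtain
\[
\|(u^\eps,du^\eps)-[\cV]_\eps\|_{L^2(\Omega')}\le C\cE_\eps^0+O(h^s).
\]
By \eqref{E1} and \eqref{point}, the slab $T-h<t<T$ contributes $O\big(h^{1/2}(1+\cE_\eps^0)\big)$. Since $h^s=\eps^{s/2}$, the theorem is proved.\qed

\subsection{Proof of Corollary \ref{rough}}
Fix $\delta>0$. Choose smooth compactly supported data within $\delta$ of $(u_0,u_1,W_1)$ for which $\limsup\cE_\eps^0\lesssim\delta$. Let $\cV^\circ\in L^2(\Omega;C(\TT^2))$ be the corresponding solution of \eqref{prof}. By Proposition \ref{exist}, it is within $O(\delta)$ of $\cV$ in $L^2(\Omega\times\TT^2)$.

Mollify $f$ in $m$ to obtain $f'$, which satisfies \eqref{lipm}, and \eqref{lip} with the same $K$. By dominated convergence we can arrange that $\|(f-f')(m,\cV^\circ)\|\le\delta$. Let $\cV'$ solve the profile equations for $f'$ with the smooth data. Then $\|\cV'-\cV^\circ\|\lesssim\delta$ by \eqref{E0} and \eqref{K}.

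Let $\tilde u^\eps$ solve \eqref{pde} for $f'$ with the Cauchy data of $u^\eps$. Theorem \ref{main} gives $\|(\tilde u^\eps,d\tilde u^\eps)-[\cV^\circ]_\eps\|\lesssim\delta$ for small $\eps$. Hence $\|(f-f')(m,\tilde u^\eps,d\tilde u^\eps)\|\lesssim\delta$, and \eqref{E0} gives $\|u^\eps-\tilde u^\eps\|_{H^1}\lesssim\delta$. It remains to approximate the profiles of $\cV^\circ$ in $L^2(J_k;C(\TT))$ by trigonometric polynomials with coefficients in $C_c^\infty(J_k)$. The implied constants do not depend on $\delta$, so \eqref{sim} follows.\qed

\section{Lower bounds for the diffraction of plane waves}\label{lower}

Theorem \ref{sharp} rests on the fact that a solution of the wave equation cannot keep a sharp edge on the scale $h=\eps^{1/2}$.

\begin{lem}\label{edge}
Let $(\xi_1,\dots,\xi_n)$ be Euclidean coordinates on $\RR^n$, and let $\phi=\xi_2-t+c_0$. Let $\mathcal B=\{|\xi_1|<h\}\times B_0$, where $B_0$ is a ball of fixed radius in the variables $(t,\xi_2,\dots,\xi_n)$. If $\Box\Phi=0$ in $\mathcal B$, then for small $\eps$
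\[
\|\Phi-1_{\{\xi_1>0\}}\cos(\phi/\eps)\|_{L^2(\mathcal B)}\ge c\,h^{1/2}.
\]
The constants depend only on $n$ and the radius.
\end{lem}

\begin{proof}
Take $b\in C_c^\infty(B_0)$ with integral one, and $\psi\in C_c^\infty(-1,1)$ with $\psi'(0)=-1$. The test function $\varphi=b\,\psi(\xi_1/h)\cos(\phi/\eps)$ satisfies
\[
\eps\Box\varphi=b\,\psi''(\xi_1/h)\cos(\phi/\eps)-2(\partial_tb+\partial_{\xi_2}b)\,\psi(\xi_1/h)\sin(\phi/\eps)+O(\eps).
\]
Thus $\|\eps\Box\varphi\|_{L^2}\lesssim h^{1/2}$. The pairing of $\eps\Box\varphi$ with $\Phi$ is zero, while its pairing with $1_{\{\xi_1>0\}}\cos(\phi/\eps)$ is $h(\frac12+O(\eps))$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\textbf{1. }We return to the coordinates $(t,x)$. Here $u=0$ and $\partial_t\phi_k=-1$, so
\[
\cE_\eps\ge\|\partial_tu^\eps+[W_i+W_r]_\eps\|_{L^2(\Omega)},\qquad\Box\,\partial_tu^\eps=0.
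\]
A ray reflected at $x_2=b<0$ has $\alpha=G'(b)$ and lies in the plane
\begin{equation}\label{line}
x_1=G(b)+\frac{2\alpha}{1-\alpha^2}(x_2-b).
\end{equation}
For $x_2>0$ the right side decreases with $b$. It is at least $2\alpha x_2$, because concavity gives $G(b)\ge\alpha b$. By \eqref{point}, the rays with $b$ in a set $I$ contribute $O(\int_IG'(b)\,db)$ to $\|W_r\|^2$.

All the slabs $\mathcal B$ below have a small fixed radius, and their centers are near the point $t=x_2=T/2$ on the grazing ray. The rays that meet them start where $a=1$.

\textbf{2. The first bound. }Take $\xi=x$. On $\mathcal B$ we have $[W_i]_\eps=1_{\{x_1>0\}}\cos(\phi_i/\eps)$. The reflected rays that meet $\mathcal B$ have $\alpha\le Ch$, so
\[
\|[W_r]_\eps\|^2_{L^2(\mathcal B)}\lesssim h\,\big|\{b:0<G'(b)\le Ch\}\big|=o(h).
\]
Lemma \ref{edge} gives $\cE_\eps\gtrsim h^{1/2}=\eps^{1/4}$.

\textbf{3. An obstacle with many facets. }For large integers $k$ put $b_k=-1/k$ and $b_k'=b_{k+1}-e^{-\sqrt k}$. Let $G'=e^{-k}$ on $[b_k,b_k']$. On $[b_k',b_{k+1}]$ let $G'$ decrease from $e^{-k}$ to $e^{-k-1}$, following a rescaled copy of a fixed smooth step. There the $l$-th derivative of $G'$ is $O(e^{-k+l\sqrt k})$. So with $G(0)=0$, the even extension of $G$ is smooth and concave near $0$, and it vanishes to infinite order at $0$.

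The facet $[b_k,b_k']$ reflects a parallel beam of width $\approx e^{-k}k^{-2}$. In this beam $\phi_r$ is affine and $W_r=-\cos\theta_r$. By \eqref{line}, near $x_2=T/2$ the beam lies at height $x_1=2e^{-k}x_2(1+o(1))$. The rays between this beam and the next contribute $O(e^{-k-\sqrt k})$ to $\|W_r\|^2$.

\textbf{4. The second bound. }Consider the integers $k$ for which
\[
ke^{-k-\sqrt k}\le h\le k^{-3}e^{-k}.
\]
For small $h$ there are at least $c|\log h|^{1/2}$ of them. For each, let $\mathcal B_k$ be a slab as in Lemma \ref{edge}, with $\{\xi_1=0\}$ the lower edge of the $k$-th beam. These slabs are disjoint and lie in $\{x_1>0\}$, where $[W_i]_\eps=\cos(\phi_i/\eps)$ solves the wave equation. On $\mathcal B_k$ the function $[W_r]_\eps$ equals $-1_{\{\xi_1>0\}}\cos(\phi_r/\eps)$ up to an $L^2$ error $O((h/k)^{1/2})$.

Apply Lemma \ref{edge} to $\Phi=\partial_tu^\eps+\cos(\phi_i/\eps)$ on each slab, and add the squares. We obtain $\cE_\eps^2\gtrsim h|\log h|^{1/2}$, as claimed.
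\end{proof}

\end{document}
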